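\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\LL}{\mathscr{L}_0^{\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\dnu}[1]{\,\nu(\mathrm{d}#1)}
\DeclareMathOperator{\Var}{Var}

\title[Rooted edges in a minimal directed spanning tree]{A short proof of the
Gaussian approximation for rooted edges in a random minimal directed spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60D05, Secondary: 05C80, 60G55}
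\keywords{Spanning tree, minimal point, Poisson process, second order
Poincar\'e inequality, central limit theorem.}

\begin{document}

\begin{abstract}
Consider the minimal directed spanning tree on a Poisson process of intensity
$s$ in $[0,1]^d$, $d\ge3$. Bhattacharjee (2022) proved that the standardized sum
of the $\alpha$-th powers of the lengths of its rooted edges is within
$\mathcal{O}((\log s)^{-(d-2)/2})$ of a standard Gaussian in the Wasserstein and
Kolmogorov distances, for every $\alpha>0$. We give a short proof that uses
neither stabilization theory nor the exact asymptotics of the variance. Every
error term in the second order Poincar\'e inequality is bounded through a single
class of functions, and the key property of this class is a one-dimensional
integral of a power. We also give a short derivation of the exact asymptotics of
the mean and the variance.
\end{abstract}

\maketitle

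\section{Introduction and main results}

In the minimal directed spanning tree (MDST) of Bhatt and Roy \cite{BR04}, random
points of the unit cube are connected to the origin as cheaply as possible by
paths along which every coordinate increases. The tree models a transmission or
drainage network with a preferred direction. Limit theorems for the total length
of such networks can be found in \cite{PW06,PW10}.

Our subject is the sum of the $\alpha$-th powers of the lengths of the rooted
edges, that is, the edges incident to the origin. In the plane, Penrose and Wade
\cite{PW04} showed that this sum has a limit of Dickman type. For $d\ge3$ the
fluctuations are Gaussian, as Bai, Lee and Penrose \cite{BLP06} proved for
$\alpha=1$. Bhattacharjee \cite{Bha22} covered all $\alpha>0$ and obtained a rate
of convergence equal, up to a constant, to the reciprocal of the standard
deviation.

The argument in \cite{Bha22} has three layers. At its base are the second order
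Poincar\'e inequalities of Last, Peccati and Schulte \cite{LPS16}. From these,
Bhattacharjee and Molchanov \cite{BM22} derived a bound for sums of
region-stabilizing scores. The terms of that bound, and the variance, are then
evaluated by a long series of integral estimates. Here we prove the same theorem
from the first layer alone, replacing the other two by a few elementary lemmas.

\subsection{Notation}
Discarding a null set, we work in $\XX:=(0,1]^d$, $d\ge2$. Let
$[d]:=\{1,\dots,d\}$. For $x\in(0,\infty)^d$, the Euclidean norm is $\|x\|$, and
$|x|:=x_1\cdots x_d$ is the volume of the box $[0,x]:=\prod_i[0,x_i]$. The
operations $\vee$ (maximum) and $\wedge$ (minimum) act coordinatewise. For a
random variable $Y$, let $\|Y\|_4:=(\E Y^4)^{1/4}$. Given $s\ge1$, put
\[
\nu(\mathrm{d}x):=s\diff x,\qquad t(x):=s|x|,\qquad
\rho(r):=r^{-1/2}\wedge r^{-3/2}\quad(r>0).
\]
Integrals without a stated domain are over $\XX$. The constants $c,C\in(0,\infty)$
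may vary between occurrences, but never depend on $s$ or on points of $\XX$.
The symbol $\mathcal{O}$ refers to $s\to\infty$.

\subsection{Model and main results}
Write $x\succ y$, and say that $x$ dominates $y$, if $x\ne y$ and $x_i\ge y_i$
for all $i$. The MDST on a finite set $\mu\subset\XX$, rooted at $0$, joins each
$x\in\mu$ to a nearest point of $\mu\cup\{0\}$ among those that $x$ dominates.
Let $\mu^{\min}$ be the set of \emph{minimal points}, those that dominate no point
of $\mu$. Since $x\succ y\succ0$ implies $\|x-y\|<\|x\|$, the neighbours of the
root are precisely the minimal points. So, with $\sP_s$ a Poisson process on $\XX$
of intensity measure $\nu$, the statistic of interest is
\[
\LL:=\sum_{x\in\sP_s^{\min}}\|x\|^\alpha,\qquad\alpha>0.
\]
It is at most $d^{\alpha/2}$ times the number of points of $\sP_s$, so all its
moments are finite. The next two theorems are Theorems~1.1 and~1.2 of
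\cite{Bha22}, with the positivity of $\inf_\alpha w(d,\alpha)$ sharpened to an
explicit bound.

\begin{theorem}\label{thm:MV}
Let $d\ge2$ and $\alpha>0$. Then
\begin{enumerate}[(a)]
\item $\displaystyle \E\LL=\frac{d}{\alpha(d-2)!}\log^{d-2}s+\mathcal{O}(\log^{d-3}s)$,
\smallskip
\item $\displaystyle \Var\LL=\frac{w(d,\alpha)}{2\alpha(d-2)!}\log^{d-2}s+\mathcal{O}(\log^{d-3}s)$.
\end{enumerate}
Here, with $\Delta(p,q):=(p+q-pq)^{-2}-(p+q)^{-2}$,
\begin{equation}\label{eq:w}
w(d,\alpha):=d-2d\int\frac{b_1^\alpha}{(1+|b|)^2}\diff b
+2\sum_{k=1}^{d-1}k\binom dk\int b_1^\alpha\,
\Delta(b_1\cdots b_k,\,b_{k+1}\cdots b_d)\diff b,
\end{equation}
and $d\le\inf_{\alpha>0}w(d,\alpha)\le\sup_{\alpha>0}w(d,\alpha)<\infty$.
\end{theorem}

The Wasserstein distance $d_W(X,Y)$ and the Kolmogorov distance $d_K(X,Y)$ are
the suprema of $|\E f(X)-\E f(Y)|$ over all $1$-Lipschitz $f:\R\to\R$ and over
all $f=\one_{(-\infty,u]}$, respectively. Let $N$ be standard Gaussian. For a
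random variable $F$ of finite positive variance, write
$\widehat F:=(F-\E F)/\sqrt{\Var F}$.

\begin{theorem}\label{thm:CLT}
Let $d\ge3$, $\alpha>0$ and $F=\LL$. There is a finite constant $C=C(d,\alpha)$
such that
\[
\max\big\{d_W(\widehat F,N),\,d_K(\widehat F,N)\big\}\le\frac{C}{\log^{(d-2)/2}s}
\qquad\text{for all }s>1.
\]
\end{theorem}

The proof of Theorem~\ref{thm:CLT} rests on two observations. First, the
$L^4$-norms of the first and second order differences of $\LL$ are at most $g(x)$
and $g(x\vee y)$, for one function $g$. Second, there is no need to keep track of
the exponential decay of $g$, or of its logarithmic singularity. It suffices to
bound $g(x)$ by expressions $C\|x\|^\eps t(x)^{-\beta}$. Unlike exponentials and
logarithms, powers of $t$ factorize over the coordinates. Integrating such a bound
at $x\vee y$ with respect to $y$ is therefore a one-dimensional calculation, and
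it returns a bound of the same form. This treats all the error terms at once.

Several ingredients come from earlier work. The role of $x\vee y$ is already
visible in \cite{BM22,Bha22}, in the probability that a stabilization region
contains two given points. The one-dimensional calculation is the classical one
behind the Hilbert-type inequality with kernel $1/(u\vee v)$; see
\cite[Chapter~IX]{HLP52}. Bounding a variance from below by expected differences
is a standard device \cite{LP11,LPS16}. For Theorem~\ref{thm:MV} we keep the plan
of \cite{Bha22}, which builds on \cite{BDHT05,BLP06}: replace the norm by a sum
over coordinates, and pass to ratios of coordinates in the double integral. There
we only shorten the estimates.

Section~\ref{sec:tools} states the general facts about Poisson processes that we
quote. Theorem~\ref{thm:MV} is proved in Section~\ref{sec:mv} and
Theorem~\ref{thm:CLT} in Section~\ref{sec:clt}. The only part of
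Section~\ref{sec:mv} needed for Theorem~\ref{thm:CLT} is Lemma~\ref{lem:int}(a).

\section{Bounds for Poisson functionals}\label{sec:tools}

The results of this section hold for general Poisson processes. The Mecke formula
\cite[Theorem~4.4]{LP18} says that, for measurable $f\ge0$,
\[
\E\sum_{\substack{z_1,\dots,z_k\in\sP_s\\ \text{distinct}}}f(z_1,\dots,z_k,\sP_s)
=\int_{\XX^k}\E f\big(z_1,\dots,z_k,\sP_s\cup\{z_1,\dots,z_k\}\big)\diff\nu^k .
\]
For a measurable functional $F=F(\sP_s)$, let $D_xF:=F(\sP_s\cup\{x\})-F(\sP_s)$
and $D^2_{x,y}F:=D_y(D_xF)$. If $\E F^2<\infty$, then
\begin{equation}\label{eq:var}
\int(\E D_xF)^2\dnu x\le\Var F\le\int\E\big[(D_xF)^2\big]\dnu x .
\end{equation}
The lower bound is the first term of the Fock space expansion of the variance, and
the upper bound is the Poincar\'e inequality \cite[Theorems~1.1 and~1.2]{LP11}.
We use the second order Poincar\'e inequality in the following form.

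\begin{theorem}[{\cite[Theorems~1.1 and~1.2]{LPS16}}]\label{thm:LPS}
Suppose that $\E F^4<\infty$ and $\sigma^2:=\Var F>0$. Let
$\|D_xF\|_4\le g_1(x)$ and $\|D^2_{x,y}F\|_4\le g_2(x,y)$ almost everywhere, where
$g_1\in L^2(\nu)$ and $g_2$ is measurable and symmetric. Then
\[
\max\big\{d_W(\widehat F,N),\,d_K(\widehat F,N)\big\}
\le\frac{5\sqrt A}{\sigma^2}+\frac{2\|\widehat F\|_4}{\sigma^3}\int g_1^3\diff\nu,
\]
where
\begin{multline*}
A:=\int\bigg[\Big(\int g_2(x,y)g_1(y)\dnu y\Big)^2
+\Big(\int g_2(x,y)^2\dnu y\Big)^2\\
+g_1(x)^4+\int\big(g_1(x)^2g_2(x,y)^2+g_2(x,y)^4\big)\dnu y\bigg]\dnu x .
\end{multline*}
\end{theorem}

In \cite{LPS16} the bound is written as $\gamma_1+\dots+\gamma_6$. By the
Cauchy--Schwarz inequality, the four summands of $A/\sigma^4$ dominate
$\gamma_1^2/16$, $\gamma_2^2$, $\gamma_5^2$ and $\gamma_6^2/6$, in this order.
Since $\|\widehat F\|_4\ge1$, the second term of our bound dominates
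$\gamma_3+\gamma_4$. Sharper inequalities, free of $\|\widehat F\|_4$, are given in
\cite{Tra22,TY26}, but we shall not need them.

\section{Estimating the mean and variance}\label{sec:mv}

\subsection{Mean}
All powers of $\log s$ in Theorems~\ref{thm:MV} and~\ref{thm:CLT} come from the
following lemma.

\begin{lemma}\label{lem:int}
Let $d\ge2$ and $a>0$, and let $\phi:(0,\infty)\to\R$ be a fixed measurable
function with $|\phi|\le C\rho$. Then
\begin{enumerate}[(a)]
\item $\displaystyle\int x_1^a\,\phi(t(x))\dnu x
=\frac{\log^{d-2}s}{a(d-2)!}\int_0^\infty\phi(r)\diff r+\mathcal{O}(\log^{d-3}s)$,
\smallskip
\item $\displaystyle\int(x_1x_2)^a\rho(t(x))\dnu x=\mathcal{O}(\log^{d-3}s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A product of $k$ independent uniform variables on $(0,1)$ has density
$(-\log u)^{k-1}/(k-1)!$. Applying this to $x_2\cdots x_d$, and putting $u=x_1$,
$r=t(x)$ and $v=\log(u/r)$, we see that the integral equals
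\[
\frac1{(d-2)!}\int_0^1\!\!\int_0^\infty u^{a-1}\phi(r)\,
\big[(\log s+v)^{d-2}\one_{\log s+v>0}\big]\diff r\diff u .
\]
For $s\ge e$, the bracket differs from $\log^{d-2}s$ by at most
$C(1+|v|)^{d-1}\log^{d-3}s$. This follows from the binomial theorem if
$\log s+v>0$, and from $\log s\le|v|$ otherwise. Every non-negative power of $|v|$
is integrable against $u^{a-1}\rho(r)\diff r\diff u$, which proves (a).

(b) Decreasing $a$, we may assume $a\le1/2$. The density of $x_1x_2$ is
$-\log u\le Cu^{-a/2}$, so the integral is at most
$Cs\int_{(0,1]^{d-1}}y_1^{a/2}\rho(s|y|)\diff y$. For $d\ge3$, apply (a) in
dimension $d-1$. For $d=2$, this is at most
$Cs^{-a/2}\int_0^\infty r^{a/2}\rho(r)\diff r=\mathcal{O}(1/\log s)$.
\end{proof}

\begin{lemma}\label{lem:norm}
For $\alpha>0$, $x,y\in\XX$ and $z=x\vee y$,
\[
\Big|\|x\|^\alpha\|y\|^\alpha-\sum_{i=1}^d(x_iy_i)^\alpha\Big|
\le C\sum_{i<j}(z_iz_j)^{(\alpha\wedge1)/2}.
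\]
\end{lemma}

\begin{proof}
The left-hand side is H\"older continuous with exponent $\alpha\wedge1$ on
$[0,1]^{2d}$, and it vanishes when $x$ and $y$ lie on a common coordinate axis.
Let $z_i\ge z_j$ be the two largest coordinates of $z$. Projecting $x$ and $y$ onto
the $i$-th axis changes each coordinate by at most $z_j\le\sqrt{z_iz_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MV}(a)]
The box $[0,x]$ contains no point of $\sP_s$ with probability $e^{-t(x)}$, so the
Mecke formula gives $\E\LL=\int\|x\|^\alpha e^{-t(x)}\dnu x$. By
Lemma~\ref{lem:norm} (with $y=x$ and exponent $\alpha/2$) and
Lemma~\ref{lem:int}(b), replacing $\|x\|^\alpha$ by $\sum_ix_i^\alpha$ changes this
integral by $\mathcal{O}(\log^{d-3}s)$. Now apply Lemma~\ref{lem:int}(a) with
$\phi(r)=e^{-r}$.
\end{proof}

\subsection{Variance}
The variance is handled in the same way, once its double integral is
parametrized by $x\vee y$.

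\begin{proof}[Proof of Theorem~\ref{thm:MV}(b)]
The set $[0,x]\cup[0,y]$ has $\nu$-measure $t(x)+t(y)-t(x\wedge y)$. Hence, by the
Mecke formula,
\begin{equation}\label{eq:mecke2}
\Var\LL=\E\mathscr{L}_0^{2\alpha}+\iint\|x\|^\alpha\|y\|^\alpha e^{-t(x)-t(y)}
\big(\one_{x,y\text{ incomparable}}\,e^{t(x\wedge y)}-1\big)\dnu x\dnu y .
\end{equation}
Split the double integral according to the set $I=\{i:x_i<y_i\}$. On each piece use
the variables $z=x\vee y$ and $b_i=(x_i\wedge y_i)/z_i$, so that $(z,b)$ ranges over
$\XX^2$ up to a null set. With $p=\prod_{i\in I}b_i$ and $q=\prod_{i\notin I}b_i$,
\[
t(x)=p\,t(z),\qquad t(y)=q\,t(z),\qquad t(x\wedge y)=pq\,t(z),\qquad x_iy_i=b_iz_i^2,
\]
and $\nu(\mathrm{d}x)\nu(\mathrm{d}y)=t(z)\diff b\dnu z$. The piece indexed by $I$
is thus $\iint\|x\|^\alpha\|y\|^\alpha K_I(b,t(z))\diff b\dnu z$, where
\[
K_I(b,r):=r\big(\one_{I\ne\emptyset,[d]}\,e^{-(p+q-pq)r}-e^{-(p+q)r}\big).
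\]
If $I=\emptyset$ or $I=[d]$, then $p+q=1+|b|$ and $|K_I(b,r)|\le re^{-r}$.
Otherwise, since $p+q-pq\ge p\vee q\ge\sqrt{pq}=\sqrt{|b|}$, we have
$0\le K_I(b,r)\le|b|r^2e^{-r\sqrt{|b|}}\le C\rho(r\sqrt{|b|})$. In either case,
\begin{equation}\label{eq:K}
|K_I(b,r)|\le C|b|^{-3/4}\rho(r),
\end{equation}
and $|b|^{-3/4}$ is integrable on $\XX$. So Lemmas~\ref{lem:norm}
and~\ref{lem:int}(b) let us replace $\|x\|^\alpha\|y\|^\alpha$ by
$\sum_ib_i^\alpha z_i^{2\alpha}$, with error $\mathcal{O}(\log^{d-3}s)$. Apply
Lemma~\ref{lem:int}(a) with $a=2\alpha$ and $\phi(r)=\int b_i^\alpha K_I(b,r)\diff b$,
and apply Theorem~\ref{thm:MV}(a) to the first term of \eqref{eq:mecke2}. This
gives the asserted expansion, with $w(d,\alpha)$ replaced by
\[
d+\sum_{I\subseteq[d]}\sum_{i=1}^d\int b_i^\alpha\int_0^\infty K_I(b,r)\diff r\diff b .
\]
By \eqref{eq:K}, this constant is bounded uniformly in $\alpha$. The inner
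integral is $-(1+|b|)^{-2}$ for $I=\emptyset$ and $I=[d]$, and it is $\Delta(p,q)$
for all other $I$. As $\Delta$ is symmetric, the pairs $(I,i)$ with $i\notin I$
contribute as much as those with $i\in I$. There are $k\binom dk$ pairs of the
latter kind in which $I$ has $k$ elements, so the constant equals \eqref{eq:w}.

Finally, for $0<p\le1$,
\[
\int_0^1\Delta(p,q)\diff q=\frac1p-\frac1{p(1+p)}=\frac1{1+p}
=\int_0^1\frac{\mathrm{d}q}{(1+pq)^2}.
\]
Taking $p=b_1\cdots b_{d-1}$ and $q=b_d$, we find that the term $k=d-1$ in
\eqref{eq:w} equals $2d(d-1)\int b_1^\alpha(1+|b|)^{-2}\diff b$. This is at least
the subtracted term. Since $\Delta\ge0$, it follows that $w(d,\alpha)\ge d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:CLT}}\label{sec:clt}

Let $f\ge0$ be a measurable function on $\XX$ that may depend on $s$. We call $f$
\emph{tame} if for every $\beta>0$ there are $\eps,C>0$ such that
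\begin{equation}\label{eq:tame}
f(x)\le C\|x\|^\eps\,t(x)^{-\beta}\qquad\text{for all }x\in\XX,\ s\ge1 .
\end{equation}
At the cost of changing $C$, we may decrease $\eps$ (because $\|x\|\le\sqrt d$), and
we may interchange $\|x\|^\eps$ and $\sum_ix_i^\eps$. The basic example of a tame
function is
\[
h(x):=\|x\|^\alpha e^{-t(x)/4}.
\]
Define
\[
Tf(x):=\int f(x\vee y)\big(1+t(y)^{-1/2}\big)\dnu y .
\]

\begin{lemma}\label{lem:tame}
Finite sums, products, positive multiples and positive powers of tame functions
are tame. If $f$ is tame, then $Tf$ is tame and
$\int f\diff\nu=\mathcal{O}(\log^{d-2}s)$.
\end{lemma}

\begin{proof}
The first assertion is immediate from \eqref{eq:tame}. For
$\theta\in\{0,1/2\}$ and $u,\beta>0$, splitting the integral at $v=u$ gives
\begin{equation}\label{eq:1d}
\int_0^\infty(u\vee v)^{\theta-1-\beta}v^{-\theta}\diff v
=\Big(\frac1{1-\theta}+\frac1\beta\Big)u^{-\beta}.
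\end{equation}
Fix $\beta$ and $\theta$. If $f$ is tame, then
$f(z)\le C\sum_iz_i^\eps\,t(z)^{\theta-1-\beta}$ for some $\eps\in(0,\beta)$. Each
summand is a product over the coordinates. In the $i$-th summand, apply
\eqref{eq:1d} to every coordinate, with $\beta-\eps$ in place of $\beta$ for
coordinate $i$. The powers of $s$ combine to
$s^{\theta-1-\beta}\cdot s^{-\theta}\cdot s=s^{-\beta}$, and we obtain
\[
\int f(x\vee y)\,t(y)^{-\theta}\dnu y\le C\sum_{i=1}^dx_i^\eps\,t(x)^{-\beta}.
\]
Adding the cases $\theta=0$ and $\theta=1/2$ shows that $Tf$ is tame. Lastly,
\eqref{eq:tame} with $\beta=1/2$ and $\beta=3/2$ gives
$f(x)\le C\sum_ix_i^\eps\rho(t(x))$ for some $\eps>0$, and Lemma~\ref{lem:int}(a)
bounds the integral.
\end{proof}

From now on $F=\LL$. The differences of $F$ can be expressed through the weight
gained and the weight lost when a point is inserted at $x$, namely
\[
U(x):=\|x\|^\alpha\one_{\sP_s\cap[0,x]=\emptyset}\qquad\text{and}\qquad
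V(x):=\sum_{z\in\sP_s^{\min},\ z\succ x}\|z\|^\alpha .
\]

\begin{lemma}\label{lem:diff}
The function $g(x):=\|U(x)\|_4+\|V(x)\|_4$ is tame, and for distinct $x,y\in\XX$,
\[
\|D_xF\|_4\le g(x),\qquad\|D^2_{x,y}F\|_4\le g(x\vee y).
\]
\end{lemma}

\begin{proof}
Almost surely, none of $x$, $y$, $x\vee y$ belongs to $\sP_s$. An inserted point
is minimal exactly when the box below it is empty. The only other change in the
set of minimal points is the removal of those that dominate the new point.
Therefore
\begin{equation}\label{eq:D}
D_xF=U(x)-V(x),
\end{equation}
and likewise $D_yV(x)=\one_{y\succ x}U(y)-V(x\vee y)$. Also
$D_yU(x)=-\one_{x\succ y}U(x)$. Subtracting,
\[
D^2_{x,y}F=V(x\vee y)-\one_{x,y\text{ comparable}}\,U(x\vee y).
\]
This proves both inequalities.

We have $\|U(x)\|_4=h(x)$, which is tame. Next, expand $V(x)^4$ and bound repeated
factors $\|z\|^\alpha$ by $d^{\alpha/2}$, to get
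\[
V(x)^4\le C\sum_{k=1}^4\
\sum_{\substack{z^{(1)},\dots,z^{(k)}\in\sP_s^{\min}\\ \text{distinct}}}\
\prod_{j=1}^k\|z^{(j)}\|^\alpha\one_{z^{(j)}\succ x}.
\]
If $k\le4$ points $z^{(j)}$ are inserted into $\sP_s$, they can all be minimal only
if $\sP_s$ misses every box $[0,z^{(j)}]$. This has probability at most
$\min_je^{-t(z^{(j)})}\le\prod_je^{-t(z^{(j)})/4}$. By the Mecke formula,
\[
\E\big[V(x)^4\big]\le C\sum_{k=1}^4\Big(\int\one_{z\succ x}\,h(z)\dnu z\Big)^k
\le C\sum_{k=1}^4\big(Th(x)\big)^k,
\]
because $z=x\vee z$ when $z\succ x$. By Lemma~\ref{lem:tame}, $\|V(x)\|_4$ is tame,
and hence so is $g$.
\end{proof}

We also need a lower bound for the variance. It follows from
Theorem~\ref{thm:MV}(b), but a direct proof is quicker.

\begin{lemma}\label{lem:lower}
$\Var F\ge c\log^{d-2}s$ for all sufficiently large $s$.
\end{lemma}

\begin{proof}
Let $r:=t(x)>\alpha$. In
$\E V(x)=\int\one_{z\succ x}\|z\|^\alpha e^{-t(z)}\dnu z$, substitute $z_i=u_ix_i$
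with $u_i\ge1$. Then $t(z)=r|u|$, $\nu(\mathrm{d}z)=r\diff u$ and
$\|z\|\le|u|\,\|x\|\le e^{|u|-1}\|x\|$. As $|u|-1\ge\sum_i(u_i-1)$,
\[
\E V(x)\le\|x\|^\alpha re^{-r}\int_{[1,\infty)^d}e^{-(r-\alpha)(|u|-1)}\diff u
\le\frac{r}{(r-\alpha)^d}\,\E U(x).
\]
Since $d\ge2$, the fraction is at most $1/2$ once $r\ge r_0$, for some
$r_0=r_0(d,\alpha)>\alpha$. For such $x$, \eqref{eq:D} gives
$\E D_xF\ge\frac12\E U(x)\ge\frac12x_1^\alpha e^{-t(x)}$. By \eqref{eq:var},
\[
\Var F\ge\frac14\int x_1^{2\alpha}e^{-2t(x)}\one_{t(x)\ge r_0}\dnu x,
\]
and Lemma~\ref{lem:int}(a) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Both distances are at most $2$, because $\widehat F$ is standardized. By adjusting
$C$, we may therefore assume that $s$ is large. Put $L:=\log^{d-2}s$, so that
$\sigma^2=\Var F\ge cL$ by Lemma~\ref{lem:lower}.

By Lemma~\ref{lem:diff}, we can take $g_1=g$ and $g_2(x,y)=g(x\vee y)$ in
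Theorem~\ref{thm:LPS}. Since $g$ is tame, $g(y)\le Ct(y)^{-1/2}$, and so
\[
A\le C\int\Big[(Tg)^2+\big(T(g^2)\big)^2+g^4+g^2\,T(g^2)+T(g^4)\Big]\diff\nu .
\]
By Lemma~\ref{lem:tame}, the integrand is tame and $A\le CL$. In the same way,
$\int g^k\diff\nu\le CL$ for $k=2,3,4$.

It remains to bound $m:=\E\widehat F^4<\infty$. We have
$D_x(\widehat F^2)=2\widehat FD_x\widehat F+(D_x\widehat F)^2$. The upper bound in
\eqref{eq:var}, applied to $\widehat F^2$, and the Cauchy--Schwarz inequality give
\[
m-1\le\frac{8\sqrt m}{\sigma^2}\int g^2\diff\nu+\frac2{\sigma^4}\int g^4\diff\nu
\le C(\sqrt m+1).
\]
Hence $m\le C$. Theorem~\ref{thm:LPS} now bounds both distances by
$C(\sqrt L/L+L/L^{3/2})=2CL^{-1/2}$, where $C$ depends only on $d$ and $\alpha$.
\end{proof}

\noindent\underline{\emph{Remark}}: The argument also covers the number of minimal
points, which is the case $\alpha=0$, for every $d\ge2$. Take $\eps=0$ throughout,
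and replace Lemma~\ref{lem:int}(a) by
\[
\int\phi(t(x))\dnu x=\frac1{(d-1)!}\int_0^s\phi(r)\log^{d-1}(s/r)\diff r .
\]
Then $L=\log^{d-1}s$, and we recover the upper bound $C\log^{-(d-1)/2}s$ of
\cite[Theorem~2.2]{BM22}.

\end{document}
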